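\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title{Basmajian's identity for Hitchin representations by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Vlamis--Yarmola extension of Basmajian's identity to
Hitchin representations of compact bordered surfaces. The boundary length is written
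as a finite partial sum of the series plus a nonnegative remainder, and a change in
the order of summation shows that the remainders have finite total. The argument
uses only the invariance, additivity and positivity of the cross ratio. It needs no
measure theory and no regularity of the limit curve. The nullity of the limit set of
a subsurface, which was the main step of the original proof, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a compact connected oriented surface with $m>0$ boundary
components and $\chi(\Sigma)<0$; the last condition says that its double has genus
at least $2$. Suppose that $\sigma$ is a hyperbolic metric on $\Sigma$ with geodesic
boundary, and write $\cO(\Sigma,\sigma)$ for the set of \emph{orthogeodesics}, the
oriented geodesic arcs that meet $\partial\Sigma$ at right angles at both ends.
Basmajian \cite{Bas} showed that
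\begin{equation}\label{eq:classical}
\ell_\sigma(\partial\Sigma)=\sum_{\beta\in\cO(\Sigma,\sigma)}
2\log\coth\frac{\ell_\sigma(\beta)}{2}.
\end{equation}

Vlamis and Yarmola \cite{VY} found a version of \eqref{eq:classical} for Hitchin
representations $\rho$ of $\Gamma=\pi_1(\Sigma)$ into $\PSL(n,\R)$. We recall it in
their notation; the definitions are completed in \S\ref{sec:background}. Length is
measured by
\[
\ell_\rho(\gamma)=\log\left|\frac{\lambda_{\max}(\rho(\gamma))}
{\lambda_{\min}(\rho(\gamma))}\right|,
\]
where $\lambda_{\max}$ and $\lambda_{\min}$ are the eigenvalues of largest and
smallest modulus. A \emph{positive peripheral marking}
$\cA=\{\al_1,\dots,\al_m\}\subset\Gamma$ consists of one primitive element for each
boundary component, traversed with $\Sigma$ on the left. With
$H_i=\langle\al_i\rangle$, the \emph{orthoset} $\cO(\Sigma,\cA)$ is the disjoint
union of the sets $H_i\bs\Gamma/H_j$, $1\le i,j\le m$, from which the trivial double
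coset $H_i$ is removed when $i=j$. Finally, if $B_\rho$ is Labourie's cross ratio and
$\gamma^+,\gamma^-$ are the attracting and repelling fixed points of $\gamma$ at
infinity, put
\[
G_\rho(H_igH_j)=\log B_\rho(\al_i^+,\,g\al_j^+,\,\al_i^-,\,g\al_j^-).
\]

\begin{thm}[{Vlamis--Yarmola \cite[Theorem 1.1]{VY}}]\label{thm:main}
For every positive peripheral marking $\cA$ and every Hitchin representation
$\rho\colon\pi_1(\Sigma)\to\PSL(n,\R)$,
\[
\ell_\rho(\partial\Sigma):=\sum_{i=1}^m\ell_\rho(\al_i)
=\sum_{x\in\cO(\Sigma,\cA)}G_\rho(x).
\]
For Fuchsian $\rho$, this is Basmajian's identity \eqref{eq:classical}.
\end{thm}

The terms on the right are the lengths of disjoint intervals in circles of total
length $\ell_\rho(\partial\Sigma)$, so the whole difficulty is to show that no length
is missed. In \cite{VY} this is done by proving that the limit set of $\Sigma$ is
null in the limit curve of the doubled representation. The proof there combines the
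$C^{1+\al}$ regularity of that curve, an ergodicity theorem of Ledrappier \cite{Led}
and the reflection symmetry of the double. He \cite{He} follows the same route for
hyperconvex representations. For maximal representations, whose limit curves need not
be $C^1$, Fanoni and Pozzetti \cite{FP} obtain the analogous identity by adapting a
geometric proof of nullity suggested to them by Bowditch. For hyperbolic surfaces,
Doan \cite{Doan} gives a combinatorial proof of \eqref{eq:classical} on a tree of
orthogeodesics, in the manner of the proofs of McShane's identity by Bowditch
\cite{Bow} and Labourie--Tan \cite{LT}.

Our proof has two steps. We tile the universal cover and stop $k$ layers of tiles
away from a boundary line. This gives a finite identity with a nonnegative remainder
(Lemma \ref{lem:finite}), of the kind familiar from \cite{Bow,LT,Doan}. Then, instead
of estimating any one remainder, we add them all up. After regrouping, their sum is
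at most a finite sum of logarithms of cross ratios (Lemma \ref{lem:sum}), so they
tend to zero. The regrouping uses the cocycle identity in the \emph{first and third}
variables of $B_\rho$. That identity plays no part in \cite{VY}, and here it takes
the place of all the analysis.

The second step is modelled on the counting behind the recurrence theorems of
Poincar\'e and Kac \cite{Kac}. It is guided by the view of a positive cross ratio as
a measure on the space of geodesics, for which see \cite{Bon,MZ,BIPP}, although no
such measure is constructed here. We have not seen this step used for Basmajian's
identity before. About Hitchin representations we quote only the existence and
positivity of their cross ratios, due to Labourie and Labourie--McShane, which is
also the starting point of \cite{VY}.

Notation is fixed in \S\ref{sec:background} and \S\ref{sec:cosets}. The two lemmas
are in \S\ref{sec:tiles}, and Theorem \ref{thm:main} is deduced in
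\S\ref{sec:identity}. In \S\ref{sec:measure}, which is not needed for the main
theorem, we recover the nullity theorem of \cite{VY} from the identity.

\section{Background}\label{sec:background}

\subsection{The boundary at infinity}

Fix an auxiliary hyperbolic metric on $\Sigma$ with geodesic boundary. The universal
cover is then a closed convex set $X\subset\bH^2$, and
$\Lambda=\partial_\infty\pi_1(\Sigma)$ is its ideal boundary, a Cantor set in
$\bS^1=\partial_\infty\bH^2$. By an \emph{interval} we mean a closed arc
$[p,q]\subset\bS^1$, running counterclockwise from $p$ to $q$, whose endpoints are
distinct points of $\Lambda$.

A \emph{boundary line} is a component $L$ of $\partial X$, oriented so that $X$ is on
its left. If $L$ runs from $L^-$ to $L^+$, its \emph{gap} is the interval
$I_L=[L^-,L^+]$. The interior of a gap misses $\Lambda$, and the gaps of distinct
boundary lines are disjoint.

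Let $L_i$ be the axis of $\al_i$. It is a boundary line with $L_i^\pm=\al_i^\pm$ and
stabilizer $H_i$, and $L_1,\dots,L_m$ represent the $\Gamma$-orbits of boundary
lines. Note that $\al_i$ moves the points of $\bS^1\smallsetminus I_{L_i}$ clockwise.

\subsection{Hitchin representations}

A representation $\Gamma\to\PSL(2,\R)$ is \emph{Fuchsian} if it is the holonomy of a
hyperbolic metric on $\Sigma$ with geodesic boundary. Its composition with the
irreducible representation into $\PSL(n,\R)$ is \emph{$n$-Fuchsian}. As in \cite{LM},
$\rho$ is \emph{Hitchin} if it is joined to an $n$-Fuchsian representation by a path
along which each $\al_i$ has real simple eigenvalues.

We use the following facts, proved by Labourie \cite{Lab06}, \cite[\S4]{Lab07} for
closed surfaces and extended to bordered ones, by doubling, in \cite[\S9]{LM}. A
Hitchin representation has equivariant limit maps $\xi$ and $\theta$ from $\Lambda$
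to the lines and the hyperplanes of $\R^n$, with $\xi(y)\subset\theta(x)$ only when
$x=y$. For $\gamma\neq1$, they send $\gamma^+$ to the attracting line and the
attracting hyperplane of $\rho(\gamma)$. Choose a vector spanning each $\xi(y)$ and a
linear form defining each $\theta(x)$, and denote their pairing by $\pair xy$. The
cross ratio
\begin{equation}\label{eq:B}
B_\rho(x,y,z,t)=\frac{\pair xy\,\pair zt}{\pair xt\,\pair zy}
\qquad(x\neq t,\ y\neq z)
\end{equation}
is independent of these choices and is $\Gamma$-invariant. It is \emph{positive}:
\begin{equation}\label{eq:positive}
B_\rho(x,y,z,t)>1\quad\text{whenever $x,t,y,z$ are distinct and in cyclic order.}
\end{equation}
Formula \eqref{eq:B} is the convention of \cite{VY}. That of \cite{Lab07,LM} differs
by the substitution $(x,y,z,t)\mapsto(y,x,t,z)$, which preserves
\eqref{eq:positive}.

\subsection{Cross ratios of intervals}

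For disjoint intervals, define
\[
b([p,q],[u,v])=\log B_\rho(q,v,p,u)
=\log|\pair qv|-\log|\pair qu|-\log|\pair pv|+\log|\pair pu|.
\]
This function has three properties.
\begin{itemize}
\item[(B1)] It is nonnegative and $\Gamma$-invariant.
\item[(B2)] It is additive in each variable: if $I$ is subdivided into intervals
$I_1,\dots,I_k$, then $b(I,J)=\sum_s b(I_s,J)$ and $b(J,I)=\sum_s b(J,I_s)$.
\item[(B3)] $b(I_{L_i},[\al_iy,y])=\ell_\rho(\al_i)$ for every
$y\in\Lambda\smallsetminus I_{L_i}$.
\end{itemize}
Nonnegativity is \eqref{eq:positive}, and the sums in (B2) telescope. For (B3), note
that precomposition with $\rho(\al_i)$ multiplies the forms defining
$\theta(\al_i^+)$ and $\theta(\al_i^-)$ by $\lambda_{\min}$ and $\lambda_{\max}$
respectively. Hence
$B_\rho(\al_i^+,y,\al_i^-,\al_iy)=\lambda_{\max}/\lambda_{\min}$.

Finitely many disjoint subintervals of $I$ can be completed to a subdivision of $I$.
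So (B1) and (B2) give
\begin{equation}\label{eq:pack}
\sum_{L\,:\,I_L\subset I}b(I_L,J)\le b(I,J)
\end{equation}
for disjoint intervals $I$ and $J$, the sum being over boundary lines.

\section{Orthogeodesics and Double Cosets}\label{sec:cosets}

Since $H_j$ is the stabilizer of $L_j$, every boundary line is $gL_j$ for a unique
$j$ and a unique coset $gH_j$. Therefore $H_igH_j\mapsto H_i\cdot gL_j$ identifies
$\cO(\Sigma,\cA)$ with the disjoint union over $i$ of the sets of $H_i$-orbits of
boundary lines $M\neq L_i$. Under this identification,
\begin{equation}\label{eq:G}
G_\rho(H_igH_j)=b(I_{L_i},I_M),\qquad M=gL_j.
\end{equation}

An orthogeodesic starting on the $i$th boundary component has a lift starting on
$L_i$, unique up to $H_i$. These lifts are exactly the common perpendiculars from
$L_i$ to the other boundary lines. Thus $\cO(\Sigma,\cA)$ is also in bijection with
the set of orthogeodesics, as observed in \cite[\S4]{VY}.

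\section{Partial Sums and Remainders}\label{sec:tiles}

Cut $\Sigma$ into right-angled hexagons along finitely many disjoint simple
orthogeodesics. Their lifts, called \emph{walls}, are pairwise disjoint and divide
$X$ into compact hexagonal \emph{tiles}. A wall is \emph{directed} by naming one of
its sides the front and the other the back. There are finitely many $\Gamma$-orbits
of directed walls.

Suppose that a directed wall $c$ joins the boundary lines $M$ and $M'$. The complete
geodesic containing $c$ ends in the interiors of $I_M$ and $I_{M'}$. Deleting these
two interiors from $\bS^1$ leaves two disjoint intervals: $J^+(c)$ in front of $c$,
and $J^-(c)$ behind it. Any other gap lies in one of the two, on the same side of $c$
as its boundary line.

For $1\le i\le m$, let $Q_{i,0}=L_i$, and let $Q_{i,k}$ be the union of the tiles
that meet $Q_{i,k-1}$. These sets increase with $k$ and exhaust $X$. For $k\ge1$ the
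set $Q_{i,k}$ is $H_i$-invariant and has finitely many tiles modulo $H_i$. It is
connected, and near a boundary point it is a half-plane or a quadrant, so it is
convex.

An \emph{exit} of $Q_{i,k}$, for $k\ge1$, is a wall with exactly one of its two
adjacent tiles in $Q_{i,k}$, directed so that this tile is at the back. Exits have
two properties.
\begin{itemize}
\item[(E1)] An exit $c$ of $Q_{i,k}$ satisfies $I_{L_i}\subset J^-(c)$. Indeed, $c$
misses $L_i$ because all tiles meeting $L_i$ belong to $Q_{i,k}$, and the convex set
$Q_{i,k}\supset L_i$ lies behind $c$.
\item[(E2)] For fixed $i$, a wall is an exit of $Q_{i,k}$ for at most one $k$.
Indeed, both tiles adjacent to an exit of $Q_{i,k}$ belong to $Q_{i,k+1}$.
\end{itemize}
Define the finite sums
\[
S_{i,k}=\sum_{M}b(I_{L_i},I_M),\qquad R_{i,k}=\sum_{c}b(I_{L_i},J^+(c)),
\]
where $M$ runs over the boundary lines other than $L_i$ that meet $Q_{i,k}$, and $c$
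runs over the exits of $Q_{i,k}$, both taken modulo $H_i$.

\begin{lem}\label{lem:finite}
For all $i$ and all $k\ge1$, we have $\ell_\rho(\al_i)=S_{i,k}+R_{i,k}$.
\end{lem}

\begin{proof}
Write $Q=Q_{i,k}$. The compact orientable surface $H_i\bs Q$ has infinite cyclic
fundamental group, so it is an annulus. Hence $\partial Q$ consists of $L_i$ and one
other $H_i$-invariant bi-infinite path. This path is not a boundary line, since
$\al_i$ has only one axis. It therefore alternates between segments of boundary lines
and exits. Follow it with $Q$ on the left, and list these lines and exits in order as
\[
\dots,\ M_0,\ c_0,\ M_1,\ c_1,\ \dots
\]
Each exit occurs once. By convexity, so does each boundary line other than $L_i$ that
meets $Q$.

The path runs along $M_s$ in the positive direction until it reaches $c_s$, so the
point $M_s^+$ is in front of $c_s$. Thus $J^+(c_s)=[M_s^+,M_{s+1}^-]$. It follows
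that each of the intervals
\[
\dots,\ I_{M_0},\ J^+(c_0),\ I_{M_1},\ J^+(c_1),\ \dots
\]
begins where the previous one ends. By (E1), they all lie in the arc
$\bS^1\smallsetminus I_{L_i}$. The element $\al_i$ shifts the list and moves points
of this arc clockwise, so there is $N>0$ with $\al_iM_s=M_{s-N}$ and
$\al_ic_s=c_{s-N}$ for all $s$.

The intervals with $0\le s<N$ therefore account for each term of $S_{i,k}$ and of
$R_{i,k}$ exactly once. They subdivide $[M_0^-,M_N^-]$, which is $[\al_iy,y]$ for
$y=M_N^-$. Now apply (B2) and (B3).
\end{proof}

\begin{lem}\label{lem:sum}
If $w_1,\dots,w_r$ represent the $\Gamma$-orbits of directed walls, then
\[
\sum_{i=1}^m\sum_{k=1}^\infty R_{i,k}\ \le\ C:=\sum_{t=1}^r
b\bigl(J^-(w_t),J^+(w_t)\bigr)\ <\ \infty .
\]
\end{lem}

\begin{proof}
Once $R_{i,k}$ is expanded, each term on the left has the form $b(I_{L_i},J^+(c))$
and comes from a pair $(L_i,c)$. Different terms come from different $\Gamma$-orbits
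of pairs: the orbit of $(L_i,c)$ determines $i$, then $c$ modulo $H_i$, and then $k$
by (E2).

Translate each pair by an element of $\Gamma$ that takes $c$ to one of the $w_t$. The
value of the term is unchanged, by (B1). We obtain distinct pairs $(L,w_t)$, and each
satisfies $I_L\subset J^-(w_t)$ by (E1). So the left side is at most
\[
\sum_{t=1}^r\ \sum_{L\,:\,I_L\subset J^-(w_t)}b\bigl(I_L,J^+(w_t)\bigr),
\]
and this is at most $C$ by \eqref{eq:pack}.
\end{proof}

\section{Basmajian's Identity}\label{sec:identity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:sum}, $R_{i,k}\to0$ as $k\to\infty$. By Lemma \ref{lem:finite},
$S_{i,k}\to\ell_\rho(\al_i)$. The sets $Q_{i,k}$ increase to $X$ and all terms are
nonnegative, so
\begin{equation}\label{eq:one}
\ell_\rho(\al_i)=\sum_{\substack{M\neq L_i\\ \text{modulo }H_i}}b(I_{L_i},I_M).
\end{equation}
Summing over $i$ and using \eqref{eq:G} gives the identity.

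Suppose now that $\rho$ is the holonomy of $\sigma$, and take $\sigma$ as the
auxiliary metric. Then $\ell_\rho=\ell_\sigma$, and we may take $\pair xy=x-y$ in an
affine coordinate on $\partial_\infty\bH^2$. Use the upper half-plane with $L_i^+=0$
and $L_i^-=\infty$. Another boundary line $M$ has endpoints $0<u<v$, and
$b(I_{L_i},I_M)=\log(v/u)$. The length $d$ of the common perpendicular of $L_i$ and
$M$ satisfies $\cosh d=(v+u)/(v-u)$. Hence
\[
b(I_{L_i},I_M)=\log\frac{\cosh d+1}{\cosh d-1}=2\log\coth\frac d2 .
\]
With the bijection of \S\ref{sec:cosets}, this yields \eqref{eq:classical}. For the
associated $n$-Fuchsian representation, $\xi$ is the Veronese curve and
$\pair xy=(x-y)^{n-1}$, so both sides are multiplied by $n-1$.
\end{proof}

\begin{rems}
(1) Only (B1)--(B3) were used in proving \eqref{eq:one}. It therefore holds for every
invariant nonnegative biadditive function $b$, continuous or not, with
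$\ell_\rho(\al_i)$ replaced by the period $b(I_{L_i},[\al_iy,y])$.

(2) Lemma \ref{lem:finite} shows that $R_{i,k}$ is nonincreasing in $k$. Lemma
\ref{lem:sum} then gives the error bound
$0\le\ell_\rho(\partial\Sigma)-\sum_iS_{i,k}\le C/k$.

(3) Informally, $b(I,J)$ is the mass of the geodesics running from $I$ to $J$. Then
$R_{i,k}$ is the mass of those that enter $\Sigma$ through its $i$th boundary
component and go on to cross at least $k$ walls disjoint from their line of entry.
The constant $C$ bounds the total mass of such crossings. This is the link with
recurrence mentioned in the introduction.
\end{rems}

\section{Lebesgue Measure on the Frenet Curve}\label{sec:measure}

We close by deriving \cite[Theorem 1.2]{VY} from \eqref{eq:one}. Let $\rho$ be a
Hitchin representation of a closed surface $S$. Its limit maps are defined on the
whole circle, and they are the components $\xi=\xi_1$ and $\theta=\xi_{n-1}$ of a
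curve of flags $(\xi_1,\dots,\xi_{n-1})$; put $\xi_0=0$ and $\xi_n=\R^n$. We need
three parts of the Frenet property \cite[Theorem 1.4]{Lab06}, the last of them
obtained from the dual representation:
\begin{itemize}
\item the image of $\xi$ is a $C^1$ curve, with tangent line $\bP(\xi_2(y))$ at
$\xi(y)$;
\item $\xi_2(y)\oplus\xi_{n-2}(y')=\R^n$ for $y\neq y'$;
\item $\theta(x)\cap\theta(z)\to\xi_{n-2}(y')$ as distinct points $x,z$ tend to $y'$.
\end{itemize}

\begin{cor}
If $\Sigma\subset S$ is a connected incompressible subsurface with nonempty boundary,
then $\xi(\partial_\infty\pi_1(\Sigma))$ has length zero in the curve $\xi(\bS^1)$.
\end{cor}

\begin{proof}
For a disc or an annulus the set is finite, so assume $\chi(\Sigma)<0$. Give $S$ a
hyperbolic metric. The convex core of the cover associated to $\pi_1(\Sigma)$ is a
copy of $\Sigma$, so the notation of \S\ref{sec:background} applies. The restriction
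of $B_\rho$ to $\Lambda$ satisfies (B1)--(B3), and hence \eqref{eq:one}.

For a boundary line $L$, let $\varphi_\pm$ be linear forms defining $\theta(L^\pm)$.
Put $f_L=\log|\varphi_+/\varphi_-|$, and let $F_L=f_L\circ\xi$ on
$\bS^1\smallsetminus I_L$. By \eqref{eq:positive}, $F_L$ is strictly increasing. A
generator of the stabilizer of $L$, of length $\ell$ say, changes $F_L$ by $\pm\ell$.
The open intervals $(F_L(M^-),F_L(M^+))$ with $M\neq L$ are disjoint, have lengths
$b(I_L,I_M)$, and miss $F_L(\Lambda\smallsetminus I_L)$. By \eqref{eq:one}, they
project to a set of full measure in $\R/\ell\Z$. So $F_L(\Lambda\smallsetminus I_L)$
is null.

Given $y\in\Lambda$, pick another point $y'\in\Lambda$. Since $\Lambda$ is a Cantor
set, there are gaps shrinking to $y'$. For such a gap $I_L$ close enough to $y'$, we
have $y\notin I_L$ and $\xi_2(y)\cap\theta(L^+)\cap\theta(L^-)=0$. Then $\varphi_+$
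and $\varphi_-$ are linearly independent on $\xi_2(y)$, so $f_L$ is a $C^1$
coordinate on the curve near $\xi(y)$. Thus $\xi(\Lambda)$ has length zero near each
of its points.
\end{proof}

\begin{thebibliography}{BIPP}

\bibitem[Bas]{Bas} A.~Basmajian, \emph{The orthogonal spectrum of a hyperbolic
manifold}, Amer. J. Math. \textbf{115} (1993), 1139--1159.

\bibitem[Bon]{Bon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic
currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[Bow]{Bow} B.~H. Bowditch, \emph{A proof of McShane's identity via Markoff
triples}, Bull. London Math. Soc. \textbf{28} (1996), 73--78.

\bibitem[BIPP]{BIPP} M.~Burger, A.~Iozzi, A.~Parreau and M.~B. Pozzetti,
\emph{Positive crossratios, barycenters, trees and applications to maximal
representations}, arXiv:2103.17161.

\bibitem[Doa]{Doan} N.~M. Doan, \emph{Ortho-integral surfaces}, arXiv:2112.10694.

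\bibitem[FP]{FP} F.~Fanoni and M.~B. Pozzetti, \emph{Basmajian-type inequalities for
maximal representations}, arXiv:1611.00286.

\bibitem[He]{He} Y.~M. He, \emph{Identities for hyperconvex Anosov representations},
arXiv:1909.11595.

\bibitem[Kac]{Kac} M.~Kac, \emph{On the notion of recurrence in discrete stochastic
processes}, Bull. Amer. Math. Soc. \textbf{53} (1947), 1002--1010.

\bibitem[La1]{Lab06} F.~Labourie, \emph{Anosov flows, surface groups and curves in
projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[La2]{Lab07} F.~Labourie, \emph{Cross ratios, surface groups,
$\mathrm{PSL}(n,\R)$ and diffeomorphisms of the circle}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{106} (2007), 139--213.

\bibitem[LM]{LM} F.~Labourie and G.~McShane, \emph{Cross ratios and identities for
higher Teichm\"uller--Thurston theory}, Duke Math. J. \textbf{149} (2009), 279--345.

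\bibitem[LT]{LT} F.~Labourie and S.~P. Tan, \emph{The probabilistic nature of
McShane's identity: planar tree coding of simple loops}, arXiv:1707.07441.

\bibitem[Led]{Led} F.~Ledrappier, \emph{Structure au bord des vari\'et\'es \`a
courbure n\'egative}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{13} (1994--1995),
97--122.

\bibitem[MZ]{MZ} G.~Martone and T.~Zhang, \emph{Positively ratioed representations},
arXiv:1609.01245.

\bibitem[VY]{VY} N.~G. Vlamis and A.~Yarmola, \emph{Basmajian's identity in higher
Teichm\"uller--Thurston theory}, J. Topol. \textbf{10} (2017), 744--764;
arXiv:1504.00649.

\end{thebibliography}

\end{document}
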